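\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\begin{document}

\title[Weighted forms and the maximum genus]{Weighted forms and the maximum genus of locally Cohen-Macaulay curves: a short proof in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a general form of weight $3m$ in variables $x,y,z$ of weights $1,2,3$.
Sammartano and Schlesinger proved, in characteristic zero, that the ideal $(x,y)^{3m-2}+(f)$ has no nonzero element of degree less than $3m-2$.
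This solves the maximum genus problem for locally Cohen-Macaulay space curves for $d=s$ and $d\geq 2s-1$.
We give a short proof that works over every infinite field.
It sorts monomials by their exponents modulo $3$, which reduces the theorem to a statement in two variables that can be proved by induction.
\end{abstract}

\maketitle

\section{Introduction}

A classical question on space curves asks how large the genus can be when the degree is fixed and surfaces of low degree containing the curve are excluded.
Here a \emph{curve} is a locally Cohen-Macaulay subscheme of pure dimension one of $\PP^3$, over an algebraically closed field.
A curve of degree $d$ lying on no surface of degree less than $s$ has $d\geq s$, and its arithmetic genus is at most
\begin{equation}\label{Bound}
g(d,s)=\begin{cases}
(s-1)d+1-\binom{s+2}{3} & \text{if } s\leq d\leq 2s,\\[2pt]
\binom{d-s}{2}-\binom{s-1}{3} & \text{if } d\geq 2s+1.
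\end{cases}
\end{equation}
This is due to Beorchia \cite{B} in characteristic zero and to Schlesinger \cite{S} in general.

Beorchia, Lella and Schlesinger \cite{BLS} reduced the sharpness of \eqref{Bound}, for $d=s$ and for $d\geq 2s-1$, to an algebraic conjecture.
Let $\Bbbk$ be an infinite field, and grade $P=\Bbbk[x,y,z]$ by giving $x,y,z$ the weights $1,2,3$.
The word \emph{degree} keeps its standard meaning. Fix an integer $m\geq 1$.

\begin{conj}[{\cite[Conjecture B]{BLS}}]\label{Conj1}
For a general form $f\in P$ of weight $3m$, every nonzero element of the ideal $I=(x,y)^{3m-2}+(f)$ has degree at least $3m-2$.
\end{conj}

Put $R=P/(x,y)^{3m-2}$ and $M=(x,y,z)^{3m-2}/(x,y)^{3m-2}$, both graded by weight.
Write $f\cdot\colon R\to M$ for the linear map that multiplies by $f$ and then deletes the terms of degree less than $3m-2$.

\begin{conj}[{\cite[Conjecture 2]{SS}}]\label{Conj2}
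For a general form $f\in P$ of weight $3m$, all the maps $f\cdot\colon R_w\to M_{w+3m}$, $w\in\N$, are bijective.
\end{conj}

In characteristic zero, the following is the main result of Sammartano and Schlesinger \cite[Theorem 1.1]{SS}, who leave the case of positive characteristic open.

\begin{thm}\label{ThmMain}
Conjectures \ref{Conj1} and \ref{Conj2} hold over every infinite field.
Consequently, over every algebraically closed field, if $s\geq 1$ and either $d=s$ or $d\geq 2s-1$, then $g(d,s)$ is the largest arithmetic genus of a curve of degree $d$ in $\PP^3$ lying on no surface of degree less than $s$.
\end{thm}

The proof in \cite{SS}, the only earlier one we know of, finds a term in the determinant of $f\cdot$ that does not cancel.
To do so, it constructs a bijection between the monomial bases and classifies, through a long case analysis, all bijections contributing the same term \cite[Theorem 1.2]{SS}.
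We neither use nor reprove that auxiliary result.

Our argument rests on an analogue of Conjecture \ref{Conj2} in which no congruences occur.
For $N,p\in\Z$, consider the subspaces of $\Bbbk[u,v]$
\[
U_p=\langle u^av^b \mid a+2b\leq p\rangle,\qquad
T_{N,p}=\langle u^av^b \mid a+b\leq N,\ 2a+b\geq 2N-p\rangle,
\]
and let $\pi_{N,p}\colon\Bbbk[u,v]\to T_{N,p}$ be the projection that deletes all other monomials.

\begin{thm}\label{ThmTwoVar}
Let $N,p\in\Z$. A general $F\in U_{N+1}$ satisfies $\pi_{N,p}(F\,U_p)=T_{N,p}$.
\end{thm}

This is proved by induction from $N-2$ to $N$.
To apply it, we set $z=1$, $u=x^3$, $v=y^3$.
If $f=F(u,v)$, the map in Conjecture \ref{Conj2} splits into three blocks, according to the exponents of $x$ and $y$ modulo $3$.
When $3$ divides $w$, each block is an instance of Theorem \ref{ThmTwoVar}.
Otherwise, the source of one block is a step too large, and that of another is a step too small.
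Multiplication by $xy$ carries the first of these blocks to the second, and $f=(1+txy)F(u,v)$ corrects the imbalance.

The splitting and the factor $1+txy$ are the new ideas.
Three ingredients are adapted from \cite{SS} and proved again here: the dimension count in Lemma \ref{LemBases} \cite[Proposition 2.1]{SS}, the removal of high powers of the first variable \cite[Section 3]{SS}, and the pairing of the exponent $b$ of the second variable with the exponents $2b$ and $2b+1$ \cite[Section 5]{SS}, which underlies our induction.
The induction itself is in the spirit of the m\'ethode d'Horace \cite{H}.
As in \cite{SS}, the passage from Conjecture \ref{Conj1} to curves is taken from \cite{BLS}.

\subsection*{Structure of the paper}
Section \ref{SecPrelim} describes the monomial bases.
Theorem \ref{ThmTwoVar} is proved in Section \ref{SecTwoVar} and applied to $f\cdot$ in Section \ref{SecSplit}.
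Section \ref{SecEnd} completes the proof of Theorem \ref{ThmMain}.

\subsection*{Notation}
Throughout, $n=3m-3$. Angle brackets denote linear spans, and exponents of monomials are non-negative.
A property holds for a \emph{general} element of a finite-dimensional vector space if it holds on a nonempty Zariski open subset.
As $\Bbbk$ is infinite, finitely many such properties can be imposed at once.

\section{Preliminaries}\label{SecPrelim}

Consider a linear map between finite-dimensional spaces whose matrix depends polynomially on some parameters.
If it is surjective for one value of the parameters, then it is surjective for a general value, because a maximal minor is a nonzero polynomial.
We refer to this fact as \emph{semicontinuity}.

A form of known weight is determined by its restriction to $z=1$. Under this substitution the bases are as follows.

\begin{lemma}\label{LemBases}
Let $w\in\N$. Setting $z=1$ identifies the monomial bases of $P_w$, $R_w$ and $M_{w+3m}$ with the sets of monomials $x^iy^j$ that satisfy $i+2j\equiv w\pmod 3$ and, respectively,
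\begin{align*}
P_w&:\quad i+2j\leq w;\\
R_w&:\quad i+2j\leq w,\quad i+j\leq n;\\
M_{w+3m}&:\quad 2i+j\geq 2n-w,\quad i+j\leq n.
\end{align*}
Moreover,
\begin{enumerate}
\item $\dim R_w=\dim M_{w+3m}$;
\item if $w\geq 2n$ and $z^m$ appears in $f\in P_{3m}$, then $f\cdot\colon R_w\to M_{w+3m}$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two descriptions are clear.
For the third, the exponent of $z$ must be $k=(w+n+3-i-2j)/3$.
The condition $i+j+k\geq n+1$ then reads $2i+j\geq 2n-w$, and together with $i+j\leq n$ it ensures $k>0$.

(1) The map $(i,j)\mapsto(i',j')=(n-i-j,\,i)$ permutes the points of $\N^2$ with $i+j\leq n$.
It satisfies $2i'+j'=2n-(i+2j)$ and $i'+2j'\equiv i+2j\pmod 3$, so it carries the basis of $R_w$ onto that of $M_{w+3m}$.

(2) For $w\geq 2n$, both inequalities involving $w$ follow from $i+j\leq n$.
Hence $R_w$ and $M_{w+3m}$ become the same subspace of $\Bbbk[x,y]/(x,y)^{n+1}$, and $f\cdot$ becomes multiplication by the unit $f(x,y,1)$.
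\end{proof}

\section{The problem in two variables}\label{SecTwoVar}

\begin{proof}[Proof of Theorem \ref{ThmTwoVar}]
By semicontinuity, it suffices to find one suitable $F$.
If $N<0$ or $p<0$, then $T_{N,p}=0$.
If $N\geq 0$ and $p=0$, then $T_{N,p}=\langle u^N\rangle$ and we take $F=u^N$.
So let $N\geq 0$ and $p>0$, and assume by induction on $N$ that the theorem holds for $(N-2,p-2)$.
Put $\delta=2N-p$.

\medskip
\noindent\textbf{Step 1.} \emph{Removing the multiples of $u^\delta$.}
Write $T_{N,p}=T'\oplus J$, where
\[
T'=\langle u^av^b\in T_{N,p}\mid a<\delta\rangle,\qquad
J=\langle u^av^b\mid a\geq\delta,\ a+b\leq N\rangle,
\]
and let $\pi'\colon\Bbbk[u,v]\to T'$ be the projection that deletes all other monomials.
We have $J\subseteq U_p$, since the monomials of $J$ satisfy $a+2b=2(a+b)-a\leq 2N-\delta=p$.
Suppose that $F(0,0)\neq 0$, as is the case for general $F$.
Modulo $(u,v)^{N+1}$, the space $J$ is an ideal and $F$ is a unit, so $\pi_{N,p}(FJ)=J$.
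By semicontinuity, it is therefore enough to find one $F\in U_{N+1}$, with any constant term, such that
\begin{equation}\label{EqGoal}
\pi'(F\,U_p)=T'.
\end{equation}
If $\delta\leq 0$ then $T'=0$, so we assume $0<\delta<2N$.

\medskip
\noindent\textbf{Step 2.} \emph{An auxiliary map.}
For $G\in U_p$ write $G_0=G(u,0)$. For $H\in U_{N-1}$ define
\[
L_H\colon U_p\to T',\qquad L_H(G)=\pi'(u^cG_0+vHG),
\]
with an exponent $c$ chosen below. We show that $L_H$ is surjective for general $H$.

Decompose $T'=T'_0\oplus T'_1\oplus T'_{\geq 2}$ according to the exponent of $v$. Then
\[
T'_0=\langle u^a\mid \ceil{\delta/2}\leq a<\min(N+1,\delta)\rangle,\qquad
T'_1=\langle u^av\mid \floor{\delta/2}\leq a<\min(N,\delta)\rangle.
\]
The dimensions $\ell_0,\ell_1$ of these two spaces satisfy
\[
\ell_1\leq\delta-\floor{\delta/2}=\ceil{\delta/2},\qquad
\ell_0+\ell_1\leq 2N+1-\delta=p+1.
\]
We set $c=\ceil{\delta/2}-\ell_1$, so that $0\leq c\leq N$.

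First take $H=u^{\floor{\delta/2}}$, which lies in $U_{N-1}$ because $\delta<2N$.
The monomials $u^a$ with $0\leq a<\ell_0+\ell_1$ lie in $U_p$, and
\[
L_H(u^a)=\pi'\big(u^{c+a}+u^{\floor{\delta/2}+a}v\big)=
\begin{cases}
u^{\floor{\delta/2}+a}v & \text{if } 0\leq a<\ell_1,\\
u^{\ceil{\delta/2}+a-\ell_1} & \text{if } \ell_1\leq a<\ell_0+\ell_1.
\end{cases}
\]
These images form a basis of $T'_0\oplus T'_1$.
By semicontinuity, $L_H$ is surjective modulo $T'_{\geq 2}$ for general $H$.

Next, $vU_{p-2}\subseteq U_p$, and a monomial $u^av^{b+2}$ lies in $T_{N,p}$ exactly when $u^av^b$ lies in $T_{N-2,p-2}$.
Hence, for general $H\in U_{N-1}$, the induction hypothesis gives
\[
L_H(vU_{p-2})=\pi'(v^2H\,U_{p-2})=\pi'(v^2\,T_{N-2,p-2})=T'_{\geq 2}.
\]
Thus $L_H$ is surjective for general $H$. Fix such an $H$.

\medskip
\noindent\textbf{Step 3.} \emph{Choice of $F$.}
For $t\in\Bbbk\setminus\{0\}$, let $F=tu^c+vH\in U_{N+1}$. Then
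\[
\pi'(FG)=t\,\pi'(u^cG_0)+\pi'(vHG)+t\,\pi'\big(u^c(G-G_0)\big).
\]
The first summand lies in $T'_0$, and the other two lie in $T'_1\oplus T'_{\geq 2}$.
Dividing the $T'_0$-component by $t$ does not affect surjectivity, and yields the map
\[
G\longmapsto L_H(G)+t\,\pi'\big(u^c(G-G_0)\big).
\]
This map is surjective for $t=0$, hence for some $t\neq 0$. This proves \eqref{EqGoal}.
\end{proof}

\section{Splitting the map by exponents modulo 3}\label{SecSplit}

The goal of this section is the following statement.

\begin{prop}\label{PropOnto}
For every $w\in\N$ there is an $f\in P_{3m}$ such that $f\cdot\colon R_w\to M_{w+3m}$ is surjective.
\end{prop}

We may replace the source by $P_w$, which maps onto $R_w$.
Set $z=1$ as in Lemma \ref{LemBases}, and put $u=x^3$, $v=y^3$.
Every monomial in $x,y$ is uniquely of the form $\bfe\,u^av^b$, with $\bfe=x^\alpha y^\beta$ and $0\leq\alpha,\beta\leq 2$.
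Three of the nine monomials $\bfe$ satisfy $\alpha+2\beta\equiv w\pmod 3$.
For these, substituting $i=\alpha+3a$ and $j=\beta+3b$ in Lemma \ref{LemBases} gives
\[
\bfe\,u^av^b\in P_w\iff u^av^b\in U_p,\qquad
\bfe\,u^av^b\in M_{w+3m}\iff u^av^b\in T_{N,q},
\]
where, with $\kappa=\ceil{(\alpha+\beta)/3}$,
\[
N=m-1-\kappa,\qquad p=\frac{w-\alpha-2\beta}{3},\qquad q=\frac{w+2\alpha+\beta}{3}-2\kappa.
\]
We number the three monomials as follows, and list the values of $(N,p,q)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc|cc}
w & \bfe_1 & (N_1,p_1,q_1) & \bfe_2 & (N_2,p_2,q_2) & \bfe_3 & (N_3,p_3,q_3)\\ \hline
3r & 1 & (m-1,r,r) & xy & (m-2,r-1,r-1) & x^2y^2 & (m-3,r-2,r-2)\\
3r+1 & x & (m-2,r,r-1) & x^2y & (m-2,r-1,r) & y^2 & (m-2,r-1,r-1)\\
3r+2 & y & (m-2,r,r-1) & xy^2 & (m-2,r-1,r) & x^2 & (m-2,r,r)
\end{array}
\]
Thus
\[
P_w=\bigoplus_{\nu=1}^3\bfe_\nu\,U_{p_\nu},\qquad
M_{w+3m}=\bigoplus_{\nu=1}^3\bfe_\nu\,T_{N_\nu,q_\nu}.
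\]
The map $f\cdot$ multiplies by $f$ and then applies $\pi_{N_\nu,q_\nu}$ to the coefficient of each $\bfe_\nu$.
The case $w=3m$ shows that we may choose any $f$ in $U_m\oplus xy\,U_{m-1}\subseteq P_{3m}$.

\begin{proof}[Proof of Proposition \ref{PropOnto} for $w\equiv 0\pmod 3$]
Take $f=F\in U_m$. Then $f\cdot$ is the direct sum of the three maps
\[
U_{p_\nu}\to T_{N_\nu,q_\nu},\qquad G\mapsto\pi_{N_\nu,q_\nu}(FG).
\]
For each $\nu$ we have $p_\nu=q_\nu$ and $U_{N_\nu+1}\subseteq U_m$.
By Theorem \ref{ThmTwoVar} and semicontinuity, all three maps are surjective for general $F\in U_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropOnto} for $w\equiv 1,2\pmod 3$]
Here every $N_\nu$ equals $m-2$, and we abbreviate $T_q=T_{m-2,q}$ and $\pi_q=\pi_{m-2,q}$.
Let $r=\floor{w/3}$ and $r'=p_3=q_3$.
By Theorem \ref{ThmTwoVar}, there is an $F\in U_{m-1}$ such that
\begin{equation}\label{EqGood}
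\pi_q(F\,U_q)=T_q\qquad\text{for } q\in\{r-1,r\},
\end{equation}
and in particular for $q=r'$. For $t\in\Bbbk\setminus\{0\}$, take
\[
f=(1+txy)\,F.
\]
In both of the last two rows of the table we have $xy\,\bfe_1=\bfe_2$, $xy\,\bfe_2=u'\bfe_3$ and $xy\,\bfe_3=v'\bfe_1$, where $\{u',v'\}=\{u,v\}$.
Every element of $P_w$ can be written as $\bfe_1G_1+t\bfe_2G_2+t\bfe_3G_3$ with $G_1\in U_r$, $G_2\in U_{r-1}$, $G_3\in U_{r'}$, and its product with $f$ is
\[
\bfe_1\,F(G_1+t^2v'G_3)+t\bfe_2\,F(G_1+G_2)+t\bfe_3\,F(G_3+tu'G_2).
\]
After dividing the last two components by $t$, we obtain a map
\[
\Phi_t\colon U_r\oplus U_{r-1}\oplus U_{r'}\longrightarrow T_{r-1}\oplus T_r\oplus T_{r'}
\]
that depends polynomially on $t$ and, for $t\neq 0$, has the same rank as $f\cdot$.
By semicontinuity, it suffices to show that $\Phi_0$ is surjective.
Since $U_{r-1}\subseteq U_r$, we may use $G=G_1+G_2\in U_r$ as a coordinate in place of $G_1$. Then $\Phi_0$ is
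\[
(G,G_2,G_3)\longmapsto\big(\pi_{r-1}(FG)-\pi_{r-1}(FG_2),\ \ \pi_r(FG),\ \ \pi_{r'}(FG_3)\big).
\]
By \eqref{EqGood}, we can prescribe the second component by choosing $G$, then the first by choosing $G_2$, and the third by choosing $G_3$.
\end{proof}

\begin{example}
Let $m=4$ and $w=14$, and let $a_1,\dots,a_5$ be the coefficients in $f$ of $z^4$, $y^3z^2$, $y^6$, $xyz^3$, $xy^4z$.
Expanding the determinant of the matrix in \cite[Example 7.2]{SS} gives
\[
\pm a_1^2\,(3a_2^2a_4-2a_1a_2a_5-2a_1a_3a_4),
\]
so no single term proves non-vanishing in all characteristics.
The form used above has $a_3=0$, $a_4=ta_1$ and $a_5=ta_2$, and the determinant becomes $\pm t\,a_1^3a_2^2$.
\end{example}

\section{Proof of the main theorem}\label{SecEnd}

\subsection{The two conjectures}
By Proposition \ref{PropOnto}, semicontinuity and Lemma \ref{LemBases}(1), a general $f\in P_{3m}$ makes $f\cdot\colon R_w\to M_{w+3m}$ bijective for the finitely many $w<2n$.
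Lemma \ref{LemBases}(2) covers all $w\geq 2n$ at once. This proves Conjecture \ref{Conj2}.

For such an $f$, let $Q\in I$ have degree at most $n$, and write $Q\equiv fG$ modulo $(x,y)^{n+1}$.
The class of $G$ lies in the kernel of $f\cdot\colon R\to M$, so it is zero.
Hence $Q\in(x,y)^{n+1}$, and therefore $Q=0$. This proves Conjecture \ref{Conj1}.

\subsection{The maximum genus}
Let $\Bbbk$ be algebraically closed. In view of the bound \eqref{Bound}, we only need curves that attain it.
The constructions are those of \cite{BLS}, and we quote the main one. It has no hypothesis on the characteristic.

\begin{thm}[{\cite[Theorem 1.2]{BLS}}]\label{ThmBLS}
Let $m\geq 2$. Let $f\in P_{3m}$ have coefficient $1$ at $z^m$, a nonzero coefficient at $x^{3m-3}z$, and no term in $(x,y)^{3m-2}$.
Suppose that $(x,y)^{3m-2}+(f)$ has no nonzero element of degree at most $3m-3$.
Then, for each $s\in\{3m-1,3m,3m+1\}$, there is a curve of degree $s$ and arithmetic genus $g(s,s)$ lying on no surface of degree less than $s$.
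\end{thm}

A general $f$ meets these hypotheses after we rescale it and delete its terms in $(x,y)^{3m-2}$, which does not change $I$.
This settles $d=s\geq 5$.

For $d=s\leq 4$, recall that the double line with homogeneous ideal $(X,Y)^2+(XZ^k-YW^k)$ has genus $-k$, and that every form of degree at most $k$ in this ideal lies in $(X,Y)^2$.
For $s=1,2,3,4$ take, respectively, a line, two skew lines, the disjoint union of a line and a double line with $k=2$, and the disjoint union of two double lines with $k=3$.
Their genera $0,-1,-3,-7$ equal $g(s,s)$.
None of them lies on a surface of degree less than $s$, because $(X,Y)^i\cap(Z,W)^j$ has no nonzero form of degree less than $i+j$.

Finally, let $d\geq 2s-1$. For $s=1$, plane curves attain the bound.
For $s\geq 2$, sharpness follows from sharpness for the pair $(s-1,s-1)$ by \cite[Proposition 6.1]{BLS}; we include an argument.
Let $C$ be a curve of degree $s-1$ as constructed above, and let $\Pi$ be a plane containing no component of its support.
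Choose a curve $D\subset\Pi$ of degree $d-s+1\geq s$ that contains the scheme $C\cap\Pi$ of length $s-1$.
Then $C\cup D$ is a curve of degree $d$ and genus
\[
g(s-1,s-1)+\binom{d-s}{2}+s-2=\binom{d-s}{2}-\binom{s-1}{3}.
\]
This equals $g(d,s)$, since the two formulas in \eqref{Bound} agree for $d=2s-1$ and $d=2s$.
A surface of degree less than $s$ containing $C\cup D$ would contain $\Pi$.
The residual surface would then contain $C$ and have degree less than $s-1$, which is impossible.
This completes the proof of Theorem \ref{ThmMain}. \qed

\begin{thebibliography}{BLS}

\bibitem[B]{B}
V.~Beorchia, \emph{On the arithmetic genus of locally Cohen-Macaulay space curves},
Internat. J. Math. \textbf{6} (1995), 491--502.

\bibitem[BLS]{BLS}
V.~Beorchia, P.~Lella, E.~Schlesinger, \emph{The maximum genus problem for locally Cohen-Macaulay space curves},
Milan J. Math. \textbf{86} (2018), 137--155; arXiv:1806.08731.

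\bibitem[H]{H}
A.~Hirschowitz, \emph{La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables},
Manuscripta Math. \textbf{50} (1985), 337--388.

\bibitem[SS]{SS}
A.~Sammartano, E.~Schlesinger, \emph{Initial ideals of weighted forms and the genus of locally Cohen-Macaulay curves},
arXiv:2501.00809 (2025).

\bibitem[S]{S}
E.~Schlesinger, \emph{A new proof of a theorem of Beorchia on the genus of space curves},
Math. Nachr. \textbf{194} (1998), 197--203.

\end{thebibliography}

\end{document}
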